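# Vortex lattice motion and the sign of the Hall effect in type II superconductors: time dependent Ginzburg-Landau theory at all fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux flow Hall effect is studied using the time dependent Ginzburg-Landau equations with a complex relaxation time $\gamma_1+i\gamma_2$. The sign of the vortex contribution has previously been found for isolated vortices and close to $H_{c2}$. Here we determine it throughout the mixed state. The Hall conductivity of the triangular lattice is $(\sigma_{xy}^{(n)}N-\gamma_2K)/B^2$, with $N>B^2$. We prove that $K>0$ at every induction $0<B<H_{c2}$, provided that $\kappa\ge5$ and that the electric field screening length is at least $\xi/\sqrt{12}$. This range includes the dirty limit and the case of paramagnetic impurities. Core overlap, magnetic screening and backflow are treated without approximation. A Hall effect opposite to that of the normal state therefore occurs if and only if $\gamma_2$ exceeds a positive threshold, and it never occurs for Galilean invariant dynamics. The same conclusion holds for a single vortex at any $\kappa$ and any screening length.

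## I. INTRODUCTION

In many type II superconductors the Hall voltage reverses on entering the mixed state [1]. The Bardeen-Stephen and Nozières-Vinen models [2] give a Hall effect with the sign of the normal state. The reversal has since been attributed to the dynamics of the order parameter [3,4], to the charge of the vortex [5], and to pinning [6]. To distinguish these mechanisms one needs to know what an ideal moving vortex lattice can do by itself.

We first recall what is known from the time dependent Ginzburg-Landau (TDGL) equations. Dorsey [3] and Kopnin, Ivlev, and Kalatsky [4] allowed the relaxation time $\gamma=\gamma_1+i\gamma_2$ to be complex. For $B\ll H_{c2}$ and $\kappa\gg1$, a vortex driven by a transport current $\mathbf J_t$ then moves with a velocity $\mathbf v_L$ given, in the units used below, by

$$2\,\mathbf J_t\times\mathbf e_z=\alpha_1\mathbf v_L+\alpha_2\,\mathbf v_L\times\mathbf e_z .\tag{1.1}$$

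The Hall conductivity has the sign of $\alpha_2$. Using a trial order parameter and an approximate scalar potential, Dorsey observed that $\alpha_2$ appears to be positive whenever $\gamma_2<0$, so that a reversal would require $\gamma_2>0$. Troy and Dorsey [7] found the same rule by expanding about $H_{c2}$. Later work includes an analysis of the driving force on one vortex [8], rigorous laws of motion in the limit of point vortices [9], and simulations at selected parameter values [6,10].

None of these results fixes the sign at intermediate fields, where the cores overlap and the order parameter is not small. There the scalar potential drives a backflow current, whose contribution is as large as the direct one and opposes it. The potential also has distributed sources of both signs, so the maximum principle available for a single vortex is lost. Can these collective effects reverse the vortex contribution?

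We show that they cannot. The Hall conductivity of the triangular lattice has the form

$$\sigma_{xy}=\frac{\sigma_{xy}^{(n)}N-\gamma_2K}{B^2},\qquad N>B^2,\tag{1.2}$$

where $N$ and $K$ do not depend on $\gamma_2$ or $\sigma_{xy}^{(n)}$. Let $\xi$ be the coherence length and $\zeta$ the electric field screening length. Our main result is

$$K>0\quad\text{for all }0<B<H_{c2},\qquad\text{if }\ \kappa\ge5,\ \ \zeta\ge\xi/\sqrt{12}.\tag{1.3}$$

For $B\ge0.22H_{c2}$ it is enough that $\kappa\ge1$. For a single vortex at any $\kappa$, and for the lattice at $\kappa=1/\sqrt2$, no condition on $\zeta$ is needed.

The paper is organized as follows. Section II defines the model. Section III derives Eq. (1.2) by a direct extension of the method of Gor'kov and Kopnin [11]. Section IV proves Eq. (1.3), and Section V discusses its consequences and limitations. Appendix A contains estimates for a circular cell, and Appendix B evaluates a lattice sum.

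## II. TIME DEPENDENT GINZBURG-LANDAU EQUATIONS

### A. The model

We measure lengths in units of the penetration depth $\lambda$ and take the flux quantum to be $2\pi$. Then $H_{c2}=\kappa^2$, and we write $b=B/\kappa^2$. Nothing depends on $z$. For a scalar $F$ we put $\nabla\times F=(\partial_yF,-\partial_xF)$. Curls and cross products of planar vectors are regarded as scalars.

The equations of Ref. [3] become

$$\gamma(\partial_t+i\Phi)\psi=(\nabla-i\mathbf A)^2\psi+\kappa^2(1-|\psi|^2)\psi,\tag{2.1}$$

$$\nabla\times h=\mathbf J_s+\sigma_1\mathbf E+\sigma_2\,\mathbf E\times\mathbf e_z-\mathbf J_t .\tag{2.2}$$

Here $h=\nabla\times\mathbf A$ and $\mathbf E=-\nabla\Phi-\partial_t\mathbf A$. With $\psi=fe^{i\chi}$, $\rho=f^2$, and $\mathbf Q=\mathbf A-\nabla\chi$, the supercurrent is $\mathbf J_s=-\rho\mathbf Q$. The last term in Eq. (2.2) removes the self-field of the average current $\mathbf J_t$, as is usual for a periodic state.

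We assume $\gamma_1>0$. The normal state conductivities $\sigma_1=\sigma_{xx}^{(n)}>0$ and $\sigma_2=\sigma_{xy}^{(n)}$ are taken to be uniform; their gradients were also neglected in Ref. [3].

The screening length [12] is defined by

$$u\equiv\gamma_1/\sigma_1=\lambda^2/\zeta^2 .\tag{2.3}$$

The condition on $\zeta$ in Eq. (1.3) is $u\le12\kappa^2$. Microscopic theory gives $u=5.79\kappa^2$ in the dirty limit and $u=12\kappa^2$ for paramagnetic impurities [13].

### B. The equilibrium lattice

Angular brackets denote the average over a unit cell, which has area $2\pi/B$. We write $\bar\rho=\langle\rho\rangle$, and use Var and Cov for spatial variances and covariances. The free energy density is

$$\mathcal F=\left\langle|\nabla f|^2+\rho Q^2+\tfrac12\kappa^2(1-\rho)^2+h^2\right\rangle .\tag{2.4}$$

As in any flux flow calculation, we take the equilibrium state as given. It is the triangular Abrikosov lattice [14,15], meaning the static solution with $\langle h\rangle=B$ which has the following defining properties.

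1. The fields $f$ and $\mathbf Q$ are periodic and are invariant under rotation by $\pi/3$ about a lattice point.
2. The order parameter has a simple zero of winding number one at each lattice point $\mathbf r_i$, and no other zeros.
3. It minimizes $\mathcal F$, at the given $B$, among configurations with the first two properties.

No explicit or numerical form of this solution will be used. It satisfies

$$\nabla\times h=-\rho\mathbf Q,\qquad\nabla\times\mathbf Q=h-2\pi\sum_i\delta(\mathbf r-\mathbf r_i).\tag{2.5}$$

The maximum principle gives $\rho\le1$. It also gives $h\ge0$. Indeed, away from the zeros $\nabla\cdot(\rho^{-1}\nabla h)=h$, which excludes a negative minimum, and at each zero $h$ has a strict local maximum.

Let $\mathbf a$ be the periodic, divergence free field of zero mean with $\nabla\times\mathbf a=h-B$. We define

$$\mathbf X=\nabla\times\ln f,\qquad\mathbf Q_0=\mathbf Q-\mathbf a .\tag{2.6}$$

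Since $\rho\mathbf X=\frac12\nabla\times\rho$ and $\rho(\mathbf r_i)=0$, integration by parts gives

$$\langle\rho\,\mathbf X\cdot\mathbf Q\rangle=\tfrac12\langle\rho h\rangle,\qquad\langle\rho\,\mathbf X\cdot\mathbf Q_0\rangle=\tfrac12B\bar\rho .\tag{2.7}$$

## III. EQUATION OF MOTION FOR $0<B<H_{c2}$

### A. The solvability condition

A translation $\mathbf d$ combined with a gauge transformation produces the variation

$$\delta\psi=-\mathbf d\cdot(\nabla-i\mathbf A)\psi+i\Lambda\psi,\qquad\delta\mathbf A=h\,\mathbf d\times\mathbf e_z+\nabla\Lambda,\tag{3.1}$$

where $\Lambda$ is periodic. To each pair $(\mathbf d_j,\Lambda_j)$ we associate the fields

$$f_j=\mathbf d_j\cdot\nabla f,\qquad P_j=\mathbf d_j\cdot\mathbf Q+\Lambda_j,\qquad\mathbf E_j=-h\,\mathbf d_j\times\mathbf e_z-\nabla\Lambda_j ,$$

so that $\delta\psi=e^{i\chi}(-f_j+ifP_j)$ and $\delta\mathbf A=-\mathbf E_j$.

As in Refs. [3,11], we consider uniform translation, to first order in $\mathbf v_L$. This motion is itself described by a pair $(\mathbf d_2,\Lambda_2)$ with $\mathbf d_2=\mathbf v_L$. Explicitly, $(\partial_t+i\Phi)\psi=e^{i\chi}(-f_2+ifP_2)$ and $\mathbf E=\mathbf E_2$. In particular $\langle\mathbf E\rangle=-B\,\mathbf v_L\times\mathbf e_z$.

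The free energy is invariant under Eq. (3.1) for every pair $(\mathbf d_1,\Lambda_1)$. Inserting Eqs. (2.1) and (2.2) into $\delta\mathcal F=0$, we obtain

$$B\,\mathbf d_1\cdot(\mathbf J_t\times\mathbf e_z)=\mathcal S(1,2)+\mathcal A(1,2),\tag{3.2}$$

with the symmetric and antisymmetric forms

$$\mathcal S(1,2)=\langle\gamma_1(f_1f_2+\rho P_1P_2)+\sigma_1\mathbf E_1\cdot\mathbf E_2\rangle,$$

$$\mathcal A(1,2)=\langle\gamma_2f(f_1P_2-f_2P_1)+\sigma_2\,\mathbf E_1\times\mathbf E_2\rangle .$$

To first order in $\mathbf v_L$ these are evaluated with the equilibrium fields.

### B. Evaluation of the Hall coefficient

For each $\mathbf d$, let $\hat d=(\mathbf d,\mathbf d\cdot\boldsymbol\varphi)$ be the pair which is $\mathcal S$-orthogonal to all pure gauge pairs $(0,\Lambda)$. This requires

$$(-\nabla^2+u\rho)\boldsymbol\varphi=(1-u)\rho\mathbf Q .\tag{3.3}$$

Write the actual motion as $\hat v_L+G(\mathbf v_L)$, where $G$ is pure gauge. The form $\mathcal A$ vanishes between two pure gauge pairs, since $\langle\nabla\Lambda_1\times\nabla\Lambda_2\rangle=0$. Equation (3.2) with $\mathbf d_1=0$ therefore says that $\mathcal S(G',G(\mathbf v_L))=-\mathcal A(G',\hat v_L)$ for every pure gauge pair $G'$.

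Choosing $\hat d$ as the first pair in Eq. (3.2) then gives

$$B\,\mathbf d\cdot(\mathbf J_t\times\mathbf e_z)=\mathcal S(\hat d,\hat v_L)+\mathcal S\big(G(\mathbf d),G(\mathbf v_L)\big)+\mathcal A(\hat d,\hat v_L).\tag{3.4}$$

The first two terms define a positive symmetric tensor, which is isotropic by the sixfold symmetry. Hence Eq. (1.1) holds with $\alpha_1>0$ and $B\alpha_2/2=\mathcal A(\hat e_x,\hat e_y)$. Since $\sigma_{xy}=\alpha_2/2B$, we obtain Eq. (1.2), with

$$K=\langle\rho\,\mathbf X\cdot(\mathbf Q+\boldsymbol\varphi)\rangle,\qquad N=\langle h(h+\nabla\times\boldsymbol\varphi)\rangle .\tag{3.5}$$

No expansion in $\gamma_2$ or $\sigma_2$ has been made.

The operator $L=-\rho^{-1}\nabla^2$ on periodic vector fields is self-adjoint in the scalar product $\langle\rho\,\mathbf Y\cdot\mathbf Y'\rangle$. It has a complete orthonormal set of eigenfunctions, with eigenvalues $\mu_k\ge0$. Its zero modes are the constant fields, to which $\mathbf X$ and $\mathbf Q$ are orthogonal. A subscript $k$ will denote a component in this basis, and sums will run over $\mu_k>0$.

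We have $(L+u)\boldsymbol\varphi=(1-u)\mathbf Q$ and $L\mathbf a=-\mathbf Q$. Moreover, because $\rho\mathbf Q$ and $\rho\mathbf X$ are the curls of $-h$ and $\rho/2$,

$$\sum_kQ_k^2/\mu_k=\operatorname{Var}h,\qquad\sum_kX_k^2/\mu_k=\tfrac14\operatorname{Var}\rho .\tag{3.6}$$

Equation (3.5) now becomes

$$N=B^2+\sum_k\frac{u(\mu_k+1)}{\mu_k(\mu_k+u)}\,Q_k^2>B^2,\tag{3.7}$$

$$K=\sum_k\tau_kX_kQ_{0k},\qquad\tau_k=\frac{\mu_k}{\mu_k+u}.\tag{3.8}$$

The normal fluid term in Eq. (1.2) thus has the sign of $\sigma_2$. By contrast, $K$ is an off-diagonal matrix element, and Eq. (3.8) does not determine its sign.

### C. Comparison to previous work

*Near $H_{c2}$.* As $\rho\to0$ we have $\tau_k\to1$, and Eq. (2.7) gives $K\simeq B\bar\rho/2$. The vortex term is then $-\gamma_2\bar\rho/2B$, in accord with the sign rule of Ref. [7].

*A single vortex.* As $B\to0$ the averages become $(B/2\pi)\int d^2r$. Writing $\mathbf Q+\boldsymbol\varphi=-(\Theta/r)\mathbf e_\theta$, we find from Eq. (3.3) that

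$$r(\Theta'/r)'=u\rho\,\Theta,\qquad\Theta(0)=1,\qquad\Theta(\infty)=0 .$$

By the maximum principle $\Theta$ is positive and decreasing. Equation (3.5) gives

$$\alpha_2=-\gamma_2\int_0^\infty\rho\,|\Theta'|\,dr+2\sigma_2\int_0^\infty h\,|\Theta'|\,dr .\tag{3.9}$$

Both integrals are positive for all $\kappa$ and $u$. This proves the observation of Ref. [3] for a single vortex.

In the notation of that paper, $\Theta=rp_1$. Multiplying its equation for $p_2$ by $1-\Theta$ and integrating by parts brings its $\alpha_2$ to the form (3.9), but with $\sigma_2$ in place of $2\sigma_2$. The difference arises because the vector potential was dropped there from the translation mode. This affects the $\sigma_2$ term even at large $\kappa$, since that term is itself proportional to $h$. As a check on the present normalization, Eqs. (1.2) and (3.7) give $\sigma_{xy}=\sigma_2$ in the normal state.

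## IV. THE SIGN OF THE VORTEX CONTRIBUTION

We first reduce the inequality $K>0$ to a property of the equilibrium state. We then verify that property for dense and for dilute lattices, in ranges of field which together cover the mixed state.

### A. A sufficient condition

Put $\mathbf Z=\mathbf X-\mathbf Q_0$. For a periodic field $\mathbf Y$, let $\Omega>0$ be any number such that

$$\tfrac12u\,\langle\rho\,|\mathbf Z-\mathbf Y|^2\rangle+\langle|\nabla\mathbf Y|^2\rangle\le\Omega .\tag{4.1}$$

Minimizing $\frac12u(Z_k-Y_k)^2+\mu_kY_k^2$ over each $Y_k$ shows that

$$\sum_k\frac{u\tau_k}{1+\tau_k}Z_k^2\le\Omega .\tag{4.2}$$

For $0<c<1$, $0<\tau<1$, and all real $X$ and $Z$,

$$(\tau-c)X(X-Z)+\frac{(1-c)\tau}{2(1+\tau)}Z^2+\frac{c^2(1-\tau)}{2(1-c)\tau}X^2\ge0 .\tag{4.3}$$

To see this, write the left side as $A_1X^2+A_2XZ+A_3Z^2$. Then $A_3>0$, and direct expansion gives $4A_1A_3-A_2^2=\tau^2(1-\tau)/(1+\tau)>0$.

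We apply Eq. (4.3) to each mode and sum. Using $(1-\tau_k)/\tau_k=u/\mu_k$ and Eqs. (2.7), (3.6), (3.8), and (4.2), we find

$$K\ge\frac c2B\bar\rho-\frac{1-c}{2u}\,\Omega-\frac{uc^2}{8(1-c)}\operatorname{Var}\rho .$$

The choice $c/(1-c)=(2/u)(\Omega/\operatorname{Var}\rho)^{1/2}$ gives

$$K\ge\frac c2\left[B\bar\rho-(\Omega\operatorname{Var}\rho)^{1/2}\right].\tag{4.4}$$

Therefore $K>0$ if some $\mathbf Y$ allows

$$\Omega\operatorname{Var}\rho<B^2\bar\rho^2 .\tag{4.5}$$

The left side of Eq. (4.1) increases with $u$. To prove Eq. (1.3) it is thus enough to verify Eq. (4.5) at $u=12\kappa^2$.

At low fields we shall use the condition

$$(\Omega+B^2)\,\langle(1-\rho)^2\rangle<B^2 .\tag{4.6}$$

It implies Eq. (4.5), because $\langle(1-\rho)^2\rangle\langle\rho^2\rangle-\operatorname{Var}\rho=(\langle\rho^2\rangle-\bar\rho)^2\ge0$.

### B. Dense lattices

By Eq. (2.7) the free energy can be written in the manner of Bogomol'nyi [16],

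$$\mathcal F=\left\langle\rho|\mathbf X-\mathbf Q|^2+\rho h+\tfrac12\kappa^2(1-\rho)^2+h^2\right\rangle .$$

We compare the equilibrium state with Abrikosov's lowest Landau level lattice, normalized to the same $\bar\rho$. That trial state has $h=B$, $\mathbf X=\mathbf Q$, and $\operatorname{Var}\rho=\delta\bar\rho^2$, where $\delta=\beta_A-1<0.1596$ [14]. Property 3 gives

$$\langle\rho|\mathbf X-\mathbf Q|^2\rangle+\operatorname{Var}h+\operatorname{Cov}(\rho,h)+\tfrac12\kappa^2\operatorname{Var}\rho\le\tfrac12\kappa^2\delta\bar\rho^2 .\tag{4.7}$$

Choose $\mathbf Y=\mathbf a$. The left side of Eq. (4.1) is then $6\kappa^2\langle\rho|\mathbf X-\mathbf Q|^2\rangle+\operatorname{Var}h$. Completing a square shows that $\frac56\operatorname{Var}h+\operatorname{Cov}(\rho,h)\ge-\frac3{10}\operatorname{Var}\rho$. For $\kappa\ge1$, Eq. (4.7) therefore allows

$$\Omega=3\kappa^2\left[\kappa^2\delta\bar\rho^2-(\kappa^2-\tfrac35)\operatorname{Var}\rho\right].$$

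Maximizing over $\operatorname{Var}\rho$, we obtain

$$\Omega\operatorname{Var}\rho\le\frac{3\kappa^6\delta^2\bar\rho^4}{4(\kappa^2-3/5)} .$$

Since $\bar\rho\le1$, Eq. (4.5) holds whenever

$$b>\delta\left[\frac{3\kappa^2}{4(\kappa^2-3/5)}\right]^{1/2}.\tag{4.8}$$

Thus $K>0$ for $b\ge0.22$ if $\kappa\ge1$, and for $b\ge0.14$ if $\kappa\ge5$.

At $\kappa^2=1/2$ the equilibrium state obeys $\mathbf X=\mathbf Q$ and $h=(1-\rho)/2$ [16]. The same $\mathbf Y$ then allows $\Omega=\frac14\operatorname{Var}\rho$ for any $u$. Since $\operatorname{Var}\rho<\bar\rho(1-\bar\rho)=2B\bar\rho$, Eq. (4.5) holds at every field.

### C. Dilute lattices

It remains to treat $b\le0.14$ with $\kappa\ge5$. The choice $\mathbf Y=\mathbf a$ is now too crude, because $\langle\rho|\mathbf X-\mathbf Q|^2\rangle$ contains the logarithmic London energy. We remove that energy by subtracting a circularly symmetric configuration, and bound the difference using property 3. The circular cell [15] serves only as a comparison state.

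*The comparison state.* Surround each vortex by a disc whose radius $R$ is half the lattice spacing. The discs cover a fraction $p=\pi/(2\sqrt3)\simeq0.9069$ of the plane. We call the remainder the corners, and let $I$ be the indicator function of the discs. Put

$$B'=B/p=2/R^2,\qquad b'=B'/\kappa^2<0.155 .$$

In each disc let $f_c(r)$, $\mathbf Q_c=-(g(r)/r)\mathbf e_\theta$, and $h_c(r)$ be a circularly symmetric minimizer of the free energy with $g(0)=1$ and $g(R)=0$. It satisfies $f_c'(R)=0$. Let $\rho_R$ and $h_R$ be the boundary values of $\rho_c=f_c^2$ and $h_c$.

In the corners we set $\rho_c=\rho_R$, $\mathbf Q_c=0$, and $h_c=0$. We also define $\rho_*$ and $h_*$, which equal $\rho_c$ and $h_c$ in the discs, and equal $1$ and $h_R$ in the corners. In both regions we then have

$$\nabla^2f_c=[Q_c^2-\kappa^2(1-\rho_*)]f_c,\qquad\nabla\times h_*=-\rho_c\mathbf Q_c .\tag{4.9}$$

Finally, let $m=-\nabla^2\ln f_c$, omitting the delta functions at the vortices. It vanishes in the corners, and $\langle m\rangle=B$. Appendix A proves that

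$$0\le g\le1-r^2/R^2,\qquad0\le h_R\le B',\qquad\rho_c\le1,\qquad1-\rho_R\le b',\tag{4.10}$$

$$\langle(1-\rho_*)^2\rangle\le b,\qquad\langle m^2\rangle\le(0.805)^2\kappa^2B .\tag{4.11}$$

*Splitting of the free energy.* Following Lassoued and Mironescu [17], we write $f=f_cw$. We also put $\mathbf Q=\mathbf Q_c+\mathbf q$, and let $h_1$ be $h-h_*$ minus its average. Then

$$\nabla\times\mathbf q=h-h_c=h_1+h_R(p-I).\tag{4.12}$$

Integration by parts and Eq. (4.9) give

$$\langle|\nabla f|^2+\rho Q_c^2\rangle=\langle\rho_c|\nabla w|^2+\kappa^2\rho(1-\rho_*)\rangle,\qquad\langle\rho_c\mathbf Q_c\cdot\mathbf q\rangle=-\langle h_*(h-h_c)\rangle .$$

Up to a constant which depends only on the comparison state, $\mathcal F$ is therefore equal to

$$\mathcal E=T_r+T_\theta+2\langle(\rho-\rho_c)\mathbf Q_c\cdot\mathbf q\rangle+B\left(\tfrac12\epsilon^2+\eta^2\right).\tag{4.13}$$

Here $\epsilon,\eta\ge0$ are defined by $\langle(\rho-\rho_*)^2\rangle=b\epsilon^2$ and $\langle h_1^2\rangle=B\eta^2$. In polar coordinates about the nearest vortex,

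$$T_r=\langle\rho_c[(\partial_rw)^2+w^2q_r^2]\rangle,\qquad T_\theta=\langle\rho_c[r^{-2}(\partial_\theta w)^2+w^2q_\theta^2]\rangle .$$

*Upper bound on $\mathcal E$.* As a trial state take $w=1$, $h_1=0$, and $\mathbf q$ divergence free with zero mean. Appendix B shows that $\langle q^2\rangle\le0.0036B$ for this state. Its only other contribution to $\mathcal E$ is $\frac12\kappa^2(1-p)(1-\rho_R)^2$, which comes from the corners. By property 3 and Eq. (4.10), the equilibrium state satisfies

$$\mathcal E\le\left[0.0036+\frac{(1-p)b'}{2p}\right]B<0.0116B .\tag{4.14}$$

*Lower bound on $\mathcal E$.* We must control the cross term in Eq. (4.13). Fix a circle of radius $r<R$, and denote angular averages on it by a tilde. The enclosed flux of $h$ is nonnegative, while that of $h_c$ is $2\pi(1-g)$. Hence

$$r\tilde q_\theta\ge g-1 .\tag{4.15}$$

Define a phase $\vartheta$ on the circle by $\partial_\theta\vartheta=-r(q_\theta-\tilde q_\theta)$. The sixfold symmetry gives an expansion $we^{i\vartheta}=\sum_lc_le^{6il\theta}$. The angular average of the integrand of $T_\theta$ is

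$$\frac{\rho_c}{r^2}\sum_l(6l-r\tilde q_\theta)^2|c_l|^2,\tag{4.16}$$

and that of the cross term is

$$\frac{12\rho_cg}{r^2}\sum_ll\,|c_l|^2-\frac{2g\tilde q_\theta}{r}(\tilde\rho-\rho_c).\tag{4.17}$$

For $l\le-1$, Eq. (4.15) and $0\le g\le1$ imply

$$|6l-r\tilde q_\theta|\ge6|l|-1+g\ge|l|(5+g)\ge6|l|\sqrt g .$$

The first term of Eq. (4.17) is therefore at least $-\frac13$ times the expression (4.16).

For the second term put $s=r^2/2$. Equation (4.12) gives

$$\frac{\tilde q_\theta}{r}=\frac1{2s}\int_0^s\tilde h_1\,ds'-\tfrac12h_R(1-p).$$

Hardy's inequality states that the running mean of a function has at most twice its $L^2$ norm. Together with $\langle Ig^2\rangle\le p/3$, it yields

$$\langle I(g\tilde q_\theta/r)^2\rangle^{1/2}\le\eta\sqrt B+(1-p)(BB'/12)^{1/2}.$$

By the Schwarz inequality, the second term of Eq. (4.17) contributes at least

$$-B\left[2\epsilon\eta/\kappa+(1-p)(b'/3)^{1/2}\epsilon\right]\ge-B\,[0.4\,\epsilon\eta+0.0212\,\epsilon].$$

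Combining these bounds with Eq. (4.14), we obtain

$$T_r+\tfrac23T_\theta\le B\left[0.0116+0.0212\,\epsilon+0.4\,\epsilon\eta-\tfrac12\epsilon^2-\eta^2\right].\tag{4.18}$$

*Verification of the condition.* We now choose

$$\mathbf Y=\nabla\times\ln f_c-\mathbf Q_c+\mathbf a .\tag{4.19}$$

Then $\mathbf Z-\mathbf Y=\nabla\times\ln w-\mathbf q$, so that

$$\rho|\mathbf Z-\mathbf Y|^2=\rho_c\left[(r^{-1}\partial_\theta w-wq_r)^2+(\partial_rw+wq_\theta)^2\right].$$

The inequality $(x+y)^2\le\frac52(x^2+\frac23y^2)$ gives

$$6\kappa^2\langle\rho|\mathbf Z-\mathbf Y|^2\rangle\le15\kappa^2\left(T_r+\tfrac23T_\theta\right).\tag{4.20}$$

The singularities in Eq. (4.19) cancel at the vortices, and its first two terms vanish at $r=R$. Thus $\mathbf Y$ is continuous. It is divergence free, and its curl is $m+h-h_c-B$. Consequently

$$\langle|\nabla\mathbf Y|^2\rangle+B^2=\langle[m+h_R(p-I)+h_1]^2\rangle .$$

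Since $ph_R\le B$,

$$\langle[m+h_R(p-I)]^2\rangle=\langle m^2\rangle-(1-p)h_R(2B-ph_R)\le\langle m^2\rangle .$$

Equation (4.11) and the triangle inequality now give

$$\langle|\nabla\mathbf Y|^2\rangle+B^2\le\kappa^2B\,(0.805+0.2\eta)^2 .\tag{4.21}$$

Let $\Omega$ equal the left side of Eq. (4.1). We add Eqs. (4.20) and (4.21) and insert Eq. (4.18). The terms containing $\eta$ are $(0.322+6\epsilon)\eta-14.96\eta^2$, which is at most $(0.322+6\epsilon)^2/59.84$. The result is

$$\Omega+B^2\le\kappa^2B\left[0.825+0.385\,\epsilon-6.8\,\epsilon^2\right].\tag{4.22}$$

On the other hand, Eq. (4.11) gives $\langle(1-\rho)^2\rangle\le b(1+\epsilon)^2$. Since $\kappa^2b=B$, condition (4.6) holds if the bracket in Eq. (4.22) is less than $(1+\epsilon)^{-2}$.

The function $(1+\epsilon)^{-2}$ lies above its tangent at $\epsilon=1/8$, and hence above $0.965-1.405\epsilon$. Subtracting the bracket from this line leaves

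$$0.14-1.79\,\epsilon+6.8\,\epsilon^2,$$

which is positive for all $\epsilon$, because $1.79^2<4(0.14)(6.8)$.

Thus $K>0$ for $b\le0.14$. Together with Eq. (4.8), this establishes Eq. (1.3).

## V. DISCUSSION AND SUMMARY

We have shown that the vortex contribution to the Hall conductivity of the triangular lattice has the sign of $-\gamma_2$ at every field in the mixed state, for $\kappa\ge5$ and $\zeta\ge\xi/\sqrt{12}$. The rule found at the two ends of the mixed state [3,4,7] therefore holds everywhere between them.

Taking $\sigma_{xy}^{(n)}>0$, we can draw three conclusions.

1. If $\gamma_2\le0$, then $\sigma_{xy}>\sigma_{xy}^{(n)}$ at all fields. The Galilean invariant model of Ref. [3], which reproduces the London acceleration equation, has $\gamma_2<0$. Intervortex interactions and backflow cannot give it a Hall anomaly.
2. The Hall effect is reversed if and only if $\gamma_2>\sigma_{xy}^{(n)}N/K$. This threshold is positive and finite at every field.
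3. If an experiment shows that the vortex contribution itself changes sign with field, the cause must lie outside ideal flux flow with a fixed $\gamma_2$. The reversal seen in simulations of plastic flow past pinned vortices [6] is an example of such a cause.

The result concerns the linear response of the uniformly moving lattice defined in Sec. II B, without pinning or thermal noise, and with uniform normal state conductivities. We have not shown that $N/K$ is monotonic in $B$, so we do not bound the number of sign changes of the total $\sigma_{xy}$ when $\gamma_2>0$.

The restrictions on $\kappa$ and $\zeta$ come from our estimates, and we do not expect them to be sharp. The lattice with $1/\sqrt2<\kappa<5$ is covered only when $\kappa\ge1$ and Eq. (4.8) holds. The remaining cases are open. For any of them, Eq. (4.5) provides a sufficient test which needs only the static solution.

## APPENDIX A: ESTIMATES FOR THE CIRCULAR CELL

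Here we prove Eqs. (4.10) and (4.11). We drop the subscript $c$ and use the variable $s=r^2/2$, which runs from $0$ to $S=1/B'$. A subscript $s$ denotes a derivative, and $\|F\|^2=\int_0^SF^2ds$. For a radial function which vanishes in the corners, $\langle F^2\rangle=B\|F\|^2$.

The function $f_L=re^{-B'r^2/4}$ is an eigenfunction of $-\nabla^2+(1-s/S)^2/r^2$, with eigenvalue $B'$ and $f_L'(R)=0$. Since $B'<\kappa^2$, a small multiple of $f_L$ has a lower free energy than the normal state. The minimizer is therefore nontrivial, and $f>0$ for $r>0$.

Put $V=\kappa^2(1-\rho)$ and $\Xi=rf'/f=s\rho_s/\rho$. The Ginzburg-Landau equations become

$$g_s=-h,\qquad h_s=-\frac{\rho g}{2s},\qquad m=-\Xi_s=V-\frac{g^2-\Xi^2}{2s},\tag{A1}$$

with $g=\Xi=1$ at $s=0$ and $g=\Xi=0$ at $s=S$.

*Monotonicity.* Since $g_{ss}=\rho g/2s$, the maximum principle shows that $g$ is nonnegative, convex, and decreasing. Hence $g\le1-s/S$, the field $h$ is positive and decreasing, and $h_R\le B'$.

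Next, $(rf')'=rf(g^2/r^2-V)$. Suppose that $f'<0$ on some maximal interval. The last factor is nonpositive at the left end of the interval and decreases along it. Then $f'$ cannot return to zero, contradicting $f'(R)=0$. Thus $f$ increases, $\Xi\ge0$, and $V$ decreases to a value $V_R$. We have $V_R\ge0$ because $f''(R)\le0$.

The operator $-\nabla^2+g^2/r^2-V$ annihilates the positive function $f$, so it is nonnegative. Its expectation value in $f_L$ is at most $B'-V_R$. Therefore $V_R\le B'$, which completes the proof of Eq. (4.10).

*Virial identities.* Equation (A1) implies $[\rho(\Xi^2-g^2)]_s=-2sV\rho_s+2\rho gh$. Integrating gives

$$\|V\|^2=SV_R^2+2\kappa^2\int_0^S\rho gh\,ds .\tag{A2}$$

Since $\int_0^S2gh\,ds=1$ and $SV_R\le1$, it follows that $\|V\|^2\le V_R+\kappa^2\rho_R=\kappa^2$. This is the first inequality in Eq. (4.11).

Integration by parts also gives

$$\|h\|^2=Sh_R^2+\int_0^S\rho gh\,ds\le B'+\tfrac12 .\tag{A3}$$

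Combining Eqs. (A2) and (A3), we obtain

$$\|V+gh\|^2=\kappa^2+SV_R^2+\|gh\|^2\le\kappa^2+2B'+\tfrac12 .\tag{A4}$$

*Positivity of $m$.* Wherever $g\ge\Xi$ we have $(g-\Xi)_s=m-h\le\kappa^2$. Hence $g-\Xi\le\kappa^2s$, and so $g^2-\Xi^2\le2\kappa^2s$. By Eq. (A1) this means that $m+\kappa^2\rho\ge0$.

Differentiating $2s(V-m)=g^2-\Xi^2$ once and then again gives

$$sm_s=V-\kappa^2\rho\,\Xi+gh-(1+\Xi)m,$$

$$sm_{ss}+(2+\Xi)m_s=m(m+\kappa^2\rho)-\kappa^2(1+\Xi)\rho_s+(gh)_s .\tag{A5}$$

At a negative interior minimum of $m$, the left side of Eq. (A5) would be nonnegative and the right side negative. At the ends, $m(0)=[\kappa^2+h(0)]/2>0$ and $m(S)=V_R\ge0$. Thus $m\ge0$. The function $n=1-\Xi$ therefore increases from $0$ to $1$, and $dn=m\,ds$ is a probability measure.

*The norm of $m$.* Write

$$m=n_s=U-\frac{n(2-n)}{2s},\qquad U=V+\frac{1-g^2}{2s}.\tag{A6}$$

The last term of $U$ is the running mean of the decreasing function $gh$, so $U$ is decreasing. From $(sn)_s=sU+n^2/2\ge sU$ we obtain $n\ge sU/2$. Equation (A6) then gives $m\le U(2+n)/4$.

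Chebyshev's inequality states that the mean of the product of an increasing and a decreasing function is at most the product of their means. Hence

$$\|m\|^2=\int m\,dn\le\tfrac58\int U\,dn .\tag{A7}$$

The same inequality, applied to $s'$ and $h^2$, gives

$$U-(V+gh)=\frac1s\int_0^s\left(s'h^2+\tfrac12\rho g^2\right)ds'\le\tfrac12\|h\|^2+\tfrac12\le\tfrac12B'+\tfrac34 .\tag{A8}$$

Put $x=\|m\|/\kappa$. Equations (A4), (A7), and (A8) and the Schwarz inequality yield

$$x^2\le\frac58\left[x\left(1+2b'+\frac1{2\kappa^2}\right)^{1/2}+\frac{b'}2+\frac3{4\kappa^2}\right]\le0.7209\,x+0.0672$$

for $b'\le0.155$ and $\kappa\ge5$. Therefore $x<0.805$, which is the second inequality in Eq. (4.11).

## APPENDIX B: THE LATTICE SUM

The trial field of Sec. IV C satisfies $\nabla\times\mathbf q=(h_R/B')(B-B'I)$. Let $\mathcal G$ be the periodic function of zero mean with

$$-\nabla^2\mathcal G=2\pi\sum_i\delta(\mathbf r-\mathbf r_i)-B .$$

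Then $\langle q^2\rangle=(h_R/B')^2BC$, where $C$ is the average of $\mathcal G(\mathbf r-\mathbf r')$ over two points of the same disc.

Kronecker's limit formula [18] gives, for $r<2R$,

$$\mathcal G(\mathbf r)=-\ln(r/R)-\ln(\pi|\eta_D|^2)+\tfrac14Br^2+\mathcal H(\mathbf r).\tag{B1}$$

Here $\mathcal H$ is harmonic and vanishes at the origin, and $\eta_D$ is the Dedekind function evaluated at $e^{i\pi/3}$:

$$\ln|\eta_D|^2=-\frac p2+2\sum_{l\ge1}\ln\left[1-(-e^{-\pi\sqrt3})^l\right].$$

The double average of $-\ln(|\mathbf r-\mathbf r'|/R)$ is $1/4$. That of the quadratic term is $BR^2/4=p/2$. That of $\mathcal H$ vanishes by the mean value property. With $e^{-\pi\sqrt3}\simeq0.004333$, we find

$$C=\tfrac14+p-\ln\pi-2\sum_{l\ge1}\ln\left[1-(-e^{-\pi\sqrt3})^l\right]\simeq0.25+0.90690-1.14473-0.00861=0.00356 .$$

Since $h_R\le B'$, this proves $\langle q^2\rangle\le0.0036B$.
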